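\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{\textbf{Axiomatizing Regular Languages\\ by Excluding Finite Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all complete systems of identities for regular languages that
extend the Conway semiring identities and $1^*=1$. A set of valid identities
is complete if and only if it fails in each algebra of an explicit list: one
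finite algebra for each finite simple group, and one further algebra with nine
elements. It follows that Conway's conjecture, that the two-variable identities
attached to the symmetric groups are complete, is false. Two variables are
nevertheless enough. We give a two-variable basis with one identity for each
finite simple group, none of which can be omitted. We also show that a
$k$-variable basis exists exactly when every finite simple group is generated
by $k$ elements, and we find all covers of the variety of regular languages
among the varieties of Conway semirings with $1^*=1$.
\end{abstract}

\section{Introduction}

The identities between regular expressions have no finite basis, by theorems
of Redko \cite{Redko} and Conway \cite{Conway}. The finite axiomatizations of
Salomaa \cite{Salomaa}, Kozen \cite{Kozen} and Boffa \cite{Boffa} all use
implications. A purely equational treatment starts from the semiring laws and
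$$(a+b)^*=a^*(ba^*)^*,\qquad (ab)^*=1+a(ba)^*b,\qquad 1^*=1,$$
and asks what must be added. Conway's \emph{classical axioms} add the cyclic
identities $a^*=(a^n)^*(1+a+\cdots+a^{n-1})$, and he showed that these do not
suffice. He then attached an identity to every finite group and conjectured
that the group identities do suffice. Krob \cite{Krob} proved this conjecture.
\'Esik \cite{Esgroup} extended the result to iteration theories, and Bloom and
\'Esik \cite{BE} showed that the group identities also axiomatize rational
power series with natural number coefficients.

The group identities are not an economical basis. The identity of a group $G$
has $|G|$ variables, and it follows from the identity of any larger group
containing $G$. Conway \cite{Conway} conjectured that it is enough to add to
the classical axioms the two-variable identities
$$R(n):\quad (x+y)^*=\Bigl((x+y)\bigl(y+(xy^*)^{n-2}x\bigr)\Bigr)^*
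\Bigl(1+(x+y)\sum_{i=0}^{n-2}(xy^*)^i\Bigr)$$
for $n\geq 2$. They describe the action of a cycle and a transposition on $n$
points. Krob \cite{Krob} discussed this conjecture, and to our knowledge it has
remained open. The closest result is due to \'Esik \cite{Esaut}. In cartesian
categories, a family of identities associated with finite automata is complete
iff every finite simple group divides the monoid of one of the automata. That
condition holds for the symmetric groups. However, the identities there are
imposed at every object, which for semirings amounts to letting the variables
range over square matrices. The variables of $R(n)$ are scalars.

These completeness results concern identities of a prescribed shape. Here we
treat \emph{arbitrary} sets of identities. For each finite simple group $G$
there is a finite algebra $\M_G$, consisting of the subsets of $G$ and one
extra element, which satisfies the basic laws above but not all identities of
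regular languages. Conway used algebras of this kind for his independence
proofs. We add a nine-element algebra $\M_0$ and prove that there are no other
obstructions:
\begin{quote}
\emph{A set of valid identities, together with the basic laws, is complete iff
each of the algebras $\M_0$ and $\M_G$ violates one of its members.}
\end{quote}
Thus a question about all derivations becomes a question about evaluation in
explicit finite algebras.

We draw four consequences. First, Conway's conjecture is false: the classical
axioms and all $R(n)$ hold in $\M_G$ for every nonabelian simple group $G$.
More generally, we determine which families of permutation automata give
complete systems. Second, there is a complete system in two variables, with one
identity for each finite simple group, from which no identity can be dropped.
Third, the existence of a two-variable system is \emph{equivalent} to the
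statement that every finite simple group has two generators. Fourth, the
algebras on our list give exactly the minimal varieties above the variety of
regular languages.

The main step is to pass from an identity that merely fails in $\M_G$, and may
have any shape, to the full group identity of $G$. We then apply Krob's theorem,
which is used as a black box. The classification of finite simple groups enters
only through the two-generator theorem, in Theorem~\ref{thm-basis}. Our
criterion concerns the idempotent case. For the power series of \cite{BE} it is
necessary but not sufficient, see Remark~\ref{rem-N}.

Section~\ref{sec-Conway} recalls Conway semirings and Krob's theorem.
Section~\ref{sec-models} defines the finite models and extracts an inequality
from any identity that fails in one of them. Section~\ref{sec-systems}
reformulates the group identities and treats the group of order two.
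Section~\ref{sec-visit} contains the combinatorial argument for the other
groups. The characterization is proved in Section~\ref{sec-main}. We apply it to
permutation automata and Conway's conjecture in Section~\ref{sec-automata}, and
to bases and varieties in Section~\ref{sec-basis}.

\section{Conway semirings}
\label{sec-Conway}

In this section we fix notation and collect known facts. For those stated
without proof, see \cite{BEbook,BE}.

\begin{deff}
A \emph{Conway semiring} is a semiring with a unary operation $^*$ satisfying
\begin{equation}
\label{eq-conway}
(a+b)^*=a^*(ba^*)^*,\qquad (ab)^*=1+a(ba)^*b.
\end{equation}
We let $\C$ denote the variety of Conway semirings with $1^*=1$.
\end{deff}

Every Conway semiring satisfies $0^*=1$ and
$$a^*=1+aa^*=1+a^*a,\qquad (ab)^*a=a(ba)^*,\qquad (a+b)^*=(a^*b)^*a^*.$$
The $n\times n$ matrices over a Conway semiring form a Conway semiring. For
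every decomposition with square diagonal blocks,
\begin{equation}
\label{eq-block}
\begin{pmatrix}A&B\\ C&D\end{pmatrix}^*=
\begin{pmatrix}\alpha&\alpha BD^*\\ \delta CA^*&\delta\end{pmatrix},
\qquad
\begin{array}{l}\alpha=(A+BD^*C)^*,\\ \delta=(D+CA^*B)^*.\end{array}
\end{equation}
The matrix star commutes with renumbering of the indices. In particular, each
diagonal entry of a matrix star is itself a star. The second identity in
(\ref{eq-conway}) also holds for rectangular matrices. We write $I$ for the
identity matrix and $J$ for the square matrix all of whose entries are $1$.

Let $S\in\C$. Then $1+1=1$, so $S$ is ordered by $a\leq b$ iff $a+b=b$. Sum and
product are monotone, and so is star, because $(a+b)^*=a^*(ba^*)^*\geq a^*$.
We have $a^*=(a+a)^*=a^*(aa^*)^*$ and $a^{**}=(1+aa^*)^*=(aa^*)^*$. Hence
$$a^*a^*=a^*,\qquad a^{**}=a^*.$$
By (\ref{eq-block}), $I^*=I$, so the matrix semirings over $S$ also lie in
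$\C$. We call an element or a square matrix $a$ \emph{closed} if $a^*=a$. Every
star is closed. If $a$ is closed and $b\leq a$, then $b^*\leq a$.

\begin{lem}
\label{lem-matrix}
Let $F$ be a square matrix over $S\in\C$ with $I\leq F$ and $FF\leq F$. If all
diagonal entries of $F$ are closed, then $F$ is closed.
\end{lem}

\pf We use induction on the size, the case of size $1$ being trivial. Write $F$
in blocks as in (\ref{eq-block}). The blocks $A$ and $D$ satisfy the same
hypotheses, so they are closed. Since $BDC\leq BC\leq A$, we get $\alpha=A$,
and likewise $\delta=D$. Finally, $ABD=B$ and $DCA=C$. \eop

Applying the lemma to $a^*J$, we obtain
\begin{equation}
\label{eq-entries}
A\leq aJ\quad\Rightarrow\quad A^*\leq a^*J.
\end{equation}

\emph{Terms} are built from variables, $0$ and $1$ by sum, product and star. A
term $t$ denotes a language $|t|$ over its variables. An identity $s=t$ is
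\emph{valid} if $|s|=|t|$. Let $\W$ be the variety defined by all valid
identities. A set $E$ of valid identities is \emph{complete} if every member of
$\C$ satisfying $E$ lies in $\W$. Equivalently, every valid identity is
derivable from $E$ and the axioms of $\C$. An induction on $t$, using
$a^n\leq a^*$, shows that
\begin{equation}
\label{eq-word}
w\in|t|\quad\Rightarrow\quad w\leq t\ \hbox{ holds in }\C.
\end{equation}

A \emph{permutation automaton} $\Q$ consists of a finite set $Q$ of states, an
initial state $q_0$, and a finite set $X$ of variables, each acting on the right
as a permutation of $Q$. Let $A_\Q$ be the $Q\times Q$ matrix whose $(p,q)$
entry is the sum of the $x\in X$ with $px=q$. By (\ref{eq-block}), the $(p,q)$
entry of $A_\Q^*$ is given by a term, and this term denotes the set of words
leading from $p$ to $q$. Let $t_\Q$ be the sum of the entries in row $q_0$. The
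\emph{identity of $\Q$} is the valid identity
$$\Gamma(\Q):\qquad \Bigl(\sum_{x\in X}x\Bigr)^*=t_\Q.$$
A finite group $G$ is a permutation automaton with initial state $1$ and one
variable $x_g$ for each $g\in G$, acting by right multiplication. Its identity
$\Gamma(G)$ is the \emph{group identity} of $G$.

\begin{thm}[Krob \cite{Krob}]
\label{thm-Krob}
A member of $\C$ that satisfies $\Gamma(G)$ for every finite group $G$ lies in
$\W$.
\end{thm}

\section{The finite models}
\label{sec-models}

For a finite monoid $T$, let $P(T)$ be the algebra of subsets of $T$. Its
operations are union, setwise product, and the star taking a set to the
submonoid it generates. It is a quotient of an algebra of regular languages, so
$P(T)\in\W$. We modify $P(T)$ by letting the star of certain sets overflow.

\begin{deff}
We consider two cases.
\begin{enumerate}
\item $T$ is a nontrivial finite group $G$. A subset is \emph{big} if it
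generates $G$.
\item $T$ is the monoid $\{1,c,c^2\}$ with $c^3=c^2$. A subset is \emph{big} if
it contains $c$.
\end{enumerate}
Adjoin to $P(T)$ an element $\infty$ with $a+\infty=\infty+a=\infty$ for all
$a$, with $a\infty=\infty a=\infty$ for $a\neq\emptyset$, and with
$\emptyset\infty=\infty\emptyset=\emptyset$. Put $\infty^*=\infty$, and
$A^*=\infty$ when $A$ is big. All other operations are those of $P(T)$. The
resulting algebra is denoted $\M_G$ in the first case and $\M_0$ in the second.
\end{deff}

In the rest of this section, $\M$ is one of these algebras and $T$ is its
monoid.

\begin{prop}
\label{prop-models}
$\M$ lies in $\C$ but not in $\W$.
\end{prop}

\pf A sum or product of nonempty sets is nonempty, so $\M$ is a semiring. The
sets $\emptyset$ and $\{1\}$ are not big, so $1^*=1$. The identities
(\ref{eq-conway}) are immediate when an argument is $\infty$. For subsets $A$
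and $B$ they follow from their truth in $P(T)$ and two facts:
\begin{enumerate}
\item[(i)] $A\cup B$ is big if $A$ is. If $A$ is not big, then $A\cup B$ is big
iff $BA^*$ is.
\item[(ii)] $AB$ is big iff $BA$ is.
\end{enumerate}
In $\M_0$, a set $A$ that is not big has $1\in A^*$ and $c\notin A^*$, which
gives (i). Fact (ii) holds by commutativity. In $\M_G$, if $B\neq\emptyset$,
then $BA^*$ and $A\cup B$ generate the same subgroup, which gives (i). For (ii)
we may assume that $A$ and $B$ are nonempty. Fix $a\in A$. For $a'\in A$ and
$b\in B$,
$$a^{-1}(a'b)a=(ba)^{-1}(ba')(ba)\in\langle BA\rangle.$$
So $|\langle AB\rangle|\leq|\langle BA\rangle|$, and equality holds by symmetry.

The valid identity
\begin{equation}
\label{eq-pi}
y^*=y+(y^2+y^3)^*
\end{equation}
fails in $\M_0$ at $y=\{c\}$. In $\M_G$, put $x_g=\{g\}$. The matrix $A_G$ then
has $(g,h)$ entry $\{g^{-1}h\}$, so it is closed by Lemma~\ref{lem-matrix}. The
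two sides of $\Gamma(G)$ therefore have the values $\infty$ and $G$. \eop

\begin{lem}
\label{lem-dichotomy}
Assign subsets of $T$ to the variables. For every term, either its values in
$\M$ and in $P(T)$ agree, or its value in $\M$ is $\infty$ and its value in
$P(T)$ is nonempty. Hence, if a valid identity fails in $\M$ under this
assignment, then exactly one of its sides has the value $\infty$.
\end{lem}

\pf The first claim is a straightforward induction on terms. The second follows
because $P(T)\in\W$. \eop

The next notion goes back to Conway \cite{Conway}.

\begin{deff}
A \emph{$T$-system} in $S\in\C$ is a family $(e_\tau)_{\tau\in T}$ of elements
of $S$ such that $e_1$ is closed and $e_\sigma e_\tau\leq e_{\sigma\tau}$ for
all $\sigma,\tau\in T$. For $A\subseteq T$ we put $e_A=\sum_{\tau\in A}e_\tau$.
For a word $w=\tau_1\cdots\tau_n$ over $T$, we let $[w]\in T$ be its value and
put $e_w=e_{\tau_1}\cdots e_{\tau_n}$.
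\end{deff}

For the empty word, $e_w=1\leq e_1$. So $e_w\leq e_{[w]}$ for all words $w$.
Also $1\leq e_T$ and $e_Te_T\leq e_T$.

The following proposition is the only place where we examine an arbitrary
identity.

\begin{prop}
\label{prop-transfer}
Suppose that $S\in\C$ satisfies a valid identity that fails in $\M$. Let
$(e_\tau)$ be a $T$-system in $S$ such that $e_{A^*}$ is closed for every
$A\subseteq T$ that is not big. Then there are words $u,v$ and a finite set $W$
of words over $T$ such that $\{[w]:w\in W\}$ is big and
\begin{equation}
\label{eq-key}
e_u\Bigl(\sum_{w\in W}e_w\Bigr)^*e_v\ \leq\ e_T.
\end{equation}
\end{prop}

\pf Take one variable $x_\tau$ for each $\tau\in T$. For a term $r$ in these
variables, let $r^\M$ be its value under $x_\tau\mapsto\{\tau\}$, and let $r^S$
be its value under $x_\tau\mapsto e_\tau$. Every element of $\M$ is of the form
$r^\M$. So, passing to a substitution instance of the given identity, we obtain
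a valid identity $s=t$ in these variables with $s^S=t^S$ and $s^\M\neq t^\M$. By
Lemma~\ref{lem-dichotomy} we may assume that $s^\M=\infty\neq t^\M$. It now
suffices to prove two claims, which we do by induction on $r$.

\emph{If $r^\M=A\neq\infty$, then $r^S\leq e_A$.} Constants, variables and sums
are clear. Consider a product. If one factor has the value $\emptyset$ in $\M$,
then by induction that factor is $0$ in $S$. Otherwise neither factor has the
value $\infty$, and we use $e_Be_C\leq e_{BC}$. If $r=p^*$, then $B=p^\M$ is a
set that is not big. So $p^S\leq e_B\leq e_{B^*}$, and $e_{B^*}$ is closed.

\emph{If $r^\M=\infty$, then $r^S$ is above an element of the form displayed on
the left of \emph{(\ref{eq-key})}, for some $W$ with a big set of values.} For a
sum, one summand has the value $\infty$. For a product, one factor has the value
$\infty$ and the other denotes a nonempty language. By (\ref{eq-word}), a word
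of that language can be absorbed into $u$ or $v$. Finally, let $r=p^*$. If
$p^\M=\infty$, we use $p^S\leq r^S$. Otherwise $p^\M$ is big, and by
Lemma~\ref{lem-dichotomy} it is the set of values of the words in $|p|$. Choose
a finite $W\subseteq|p|$ with the same set of values. By (\ref{eq-word}),
$(\sum_{w\in W}e_w)^*\leq r^S$. \eop

\section{Group systems}
\label{sec-systems}

We now replace the group identities by a closure property of systems, and we
establish that property for $\Z_2$. Throughout this section, $S\in\C$.

\begin{deff}
We say that $S$ \emph{closes} a finite group $G$ if $e_G$ is closed for every
$G$-system $(e_g)$ in $S$.
\end{deff}

Clearly $S$ closes the trivial group. The next two lemmas are versions of facts
in \cite{Conway,Krob}, and we include their short proofs.

\begin{lem}
\label{lem-closes}
Let $G$ be a finite group.
\begin{enumerate}
\item If $N$ is a normal subgroup of $G$ and $S$ closes $N$ and $G/N$, then $S$
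closes $G$.
\item If $S$ closes $G$, then $S$ satisfies $\Gamma(G)$.
\end{enumerate}
\end{lem}

\pf For the first claim, let $(e_g)$ be a $G$-system. Then $e_N$ is closed, so
the elements $e_{gN}$ form a $G/N$-system. Their sum is $e_G$.

For the second, evaluate $A_G$ at $x_g=a_g$ to obtain a matrix $A$. Put
$a=\sum_ga_g$ and $e_g=(A^*)_{1,g}$. Since $A$ is invariant under left
translation of the indices, $(A^*)_{g,h}=e_{g^{-1}h}$. Now $A^*A^*=A^*$ gives
$e_ge_h\leq e_{gh}$, and the diagonal entry $e_1$ is closed. So $(e_g)$ is a
$G$-system, and $e_G$ is closed. From $A\leq A^*$ we get $a\leq e_G$, hence
$a^*\leq e_G$. The reverse inequality holds by (\ref{eq-entries}). \eop

\begin{lem}
\label{lem-pair}
If $S$ closes $\Z_2$, then $U^*\leq(U^2)^*(I+U)$ for every square matrix $U$
over $S$.
\end{lem}

\pf Put $E_0=(U^2)^*$ and $E_1=UE_0=E_0U$. Then $E_iE_j\leq E_{i+j}$, with
indices modulo $2$, and the diagonal entries of $E_0$ are closed. So
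corresponding diagonal entries of $E_0$ and $E_1$ form a $\Z_2$-system. By
Lemma~\ref{lem-matrix}, $E_0+E_1$ is closed. Since $U\leq E_0+E_1$, the claim
follows. \eop

\begin{lem}
\label{lem-M0}
If $S$ satisfies a valid identity that fails in $\M_0$, then $S$ satisfies
\emph{(\ref{eq-pi})}.
\end{lem}

\pf Let $y\in S$ and $d=y^2+y^3$. Put $e_1=1$, $e_c=y$ and
$e_{c^2}=dd^*=d^*d$. Since $yd=dy\leq d+d^2$, this is a system for the monoid
$\{1,c,c^2\}$. If $A$ is not big, then $e_{A^*}$ is $1$ or $d^*$, and so is
closed. Thus Proposition~\ref{prop-transfer} applies.

The set $W$ contains a word $w$ of value $c$, and for this word $e_w=y$. Since
$y^2\leq e_{c^2}$, both $e_u$ and $e_v$ are above powers of $y$. So
$y^iy^*y^j\leq y+d^*$ for some $i,j\geq0$. Every power of $y$ is also below
$y+d^*$. Therefore
$$y^*=\sum_{n<i+j}y^n+y^iy^*y^j\leq y+d^*.$$
The reverse inequality is clear. \eop

\begin{prop}
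\label{prop-Z2}
Suppose that $S$ satisfies a valid identity that fails in $\M_0$, and a valid
identity that fails in $\M_{\Z_2}$. Then $S$ closes $\Z_2$.
\end{prop}

\pf Consider a $\Z_2$-system. It consists of a closed element $p$ and an element
$q$ with $pq\leq q$, $qp\leq q$ and $q^2\leq p$. Put $e=p+q$. Since $1\leq p$,
Proposition~\ref{prop-transfer} gives $i,j\geq0$ and an odd $k$ with
$$q^i(q^k)^*q^j\leq e.$$
Let $y$ be an odd power of $q$. Then $y\leq e$, $y^2\leq p$ and $y^3p\leq y^3$.
By Lemma~\ref{lem-M0},
$$y^*\leq y+(p+y^3)^*=y+p(y^3p)^*\leq e(y^3)^*.$$
Iterating, we get $q^*\leq ez^*$ for $z=q^{3^n}$ and any $n$.

Choose $n$ with $3^n\geq i,j,k$. The odd powers of $q$ decrease, because
$q^3\leq pq\leq q$. So $z\leq q^k$. Also $z\leq eq^i$ and $z\leq q^je$. Hence
$$z^*=1+z+zz^*z\leq e+eq^i(q^k)^*q^je\leq e.$$
Thus $q^*\leq e$, and $e^*=p(qp)^*\leq pq^*\leq e$. \eop

\section{Words that visit every element}
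\label{sec-visit}

This section is the technical core of the paper. Its aim is to deduce from
(\ref{eq-key}) that $e_G$ is closed. We first bound $e_G^*$ in terms of the words
whose prefixes run through the whole group. We then cut long products of such
words into factors with prescribed values. Recording the set of prefix values is
the idea of the expansion of Birget and Rhodes \cite{BR}, and the induction on
the size of this set resembles proofs of Simon's factorization theorem
\cite{Simon}. Here the argument must be carried out in an algebra that has no
induction rule for star.

Throughout the section, $G$ is a nontrivial finite group, and \emph{$S\in\C$
closes $\Z_2$ and every proper subgroup of $G$}. We fix a $G$-system $(e_g)$ in
$S$ and write $e=e_G$. Recall that $1\leq e$ and $ee\leq e$.

If a word is factored as $w=w_1\cdots w_m$, where factors may be empty, then
\begin{equation}
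\label{eq-cut}
e_w\leq e_{[w_1]}\cdots e_{[w_m]}.
\end{equation}
The \emph{range} of $w$ is the set of values of its prefixes, including the
empty prefix and $w$ itself. For $1\leq k\leq|G|$, let $r_k$ be the sum of the
$e_w$ over all words $w$ of length at most $k$ whose range has at least $k$
elements. Thus $r_1=e$, and $r_k\leq e$ for all $k$.

The bound on the length only serves to make the sum finite. Indeed, let $w$ be
any word whose range has at least $k$ elements. Cut $w$ at the first $k-1$
positions where a new prefix value other than $1$ appears. The values of the $k$
factors form a word whose range has at least $k$ elements, so $e_w\leq r_k$ by
(\ref{eq-cut}). Adding letters at either end of a word does not reduce the size
of its range. Hence
\begin{equation}
\label{eq-ideal}
e\,r_k\,e\leq r_k.
\end{equation}

\begin{lem}
\label{lem-step}
If $1\leq k<|G|$, then $r_k^*\leq r_{k+1}^*e$.
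\end{lem}

\pf Put $z=r_{k+1}$. We use matrices indexed by the $k$-element subsets of $G$
that contain $1$. For such sets $X$ and $Y$, let $A_{XY}$ be the sum of the $e_w$
over the words $w$ of length at most $k$ that have range $X$ and satisfy
$[w]^{-1}X=Y$. Let $y$ be the sum of all entries of $A$. If $w$ has range $X$,
then $1\in[w]^{-1}X$, so every word of length at most $k$ with a $k$-element
range is counted in $y$. Therefore $r_k\leq y+z$.

First we bound $A^*$. Let $F_{XY}$ be the sum of the $e_g$ with $g^{-1}X=Y$.
Then $A\leq F$, $I\leq F$ and $FF\leq F$. The diagonal entry $F_{XX}$ is $e_H$,
where $H=\{g:gX=X\}$. Since $X$ is a nonempty proper subset of $G$, the subgroup
$H$ is proper, and so $e_H$ is closed. By Lemma~\ref{lem-matrix},
$$A^*\leq F\leq eJ.$$

Next, let $K$ be the matrix with $0$ on the diagonal and $1$ elsewhere, so that
$J=I+K$. An entry of $AKA$ is a sum of elements $e_{ww'}$, where $w$ has some
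range $X$ and $w'$ has a range $X'\neq[w]^{-1}X$. The range of $ww'$ is
$X\cup[w]X'$, a union of two different $k$-element sets. Hence
$$AKA\leq zJ.$$

Put $B=A^*A=AA^*$ and $U=BK$. Then $B\leq eJ$ and $U\leq eJ$. By
(\ref{eq-ideal}),
$$U^2=A^*(AKA)A^*K\leq zJ.$$
Lemma~\ref{lem-pair} and (\ref{eq-entries}) now give $U^*\leq z^*eJ$.

Let $\mathbf{j}$ be the column of $1$'s. Then $y=\mathbf{j}^TA\mathbf{j}$ and
$J=\mathbf{j}\mathbf{j}^T$. Also $(AJ)^*=(A+AK)^*=U^*A^*$. By the rectangular
form of (\ref{eq-conway}),
$$y^*=1+\mathbf{j}^T(AJ)^*A\mathbf{j}=1+\mathbf{j}^TU^*B\mathbf{j}\leq z^*e.$$
It follows from (\ref{eq-ideal}) that $y^*z\leq z^*ez\leq z^*$. We conclude that
$$r_k^*\leq(y+z)^*=(y^*z)^*y^*\leq z^*z^*e=z^*e.$$
\eop

Write $r=r_{|G|}$. Applying the lemma for $k=1,\ldots,|G|-1$, we obtain
\begin{equation}
\label{eq-reduce}
e^*\leq r^*e.
\end{equation}

\begin{lem}
\label{lem-pattern}
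For each $g\in G$, let $p(g)$ be a nonempty word of value $g$ and length at most
$m$. Then $r^m\leq\sum_{g\in G}e_{p(g)}$.
\end{lem}

\pf The element $r^m$ is a sum of elements $e_w$ with $w=w_1\cdots w_m$, where
each $w_i$ has range $G$. Fix such a $w$, and let $p([w])=g_1\cdots g_\ell$. For
each $i<\ell$, the prefixes of $w$ that end in $w_i$ or at one of its two ends
take every value in $G$. Choose one of value $g_1\cdots g_i$. These $\ell-1$
prefixes cut $w$ into factors with values $g_1,\ldots,g_\ell$. By (\ref{eq-cut}),
$e_w\leq e_{p([w])}$. \eop

We can now reach the goal of this section.

\begin{prop}
\label{prop-core}
Let $u,v$ be words over $G$, and let $W$ be a finite set of words whose values
generate $G$. Put $b=\sum_{w\in W}e_w$. If $e_ub^*e_v\leq e$, then $e$ is closed.
\end{prop}

\pf We apply Lemma~\ref{lem-pattern} three times, with a common, sufficiently
large $m$ that is a power of $2$. Put $s=r^m$.
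\begin{enumerate}
\item Let $p(g)$ be a nonempty concatenation of words of $W$ with value $g$. It
exists because $G$ is finite and nontrivial. This gives $s\leq b^*$.
\item Let $p(g)$ be the letter $g[u]^{-1}$ followed by $u$. This gives
$s\leq ee_u$.
\item Let $p(g)$ be $v$ followed by the letter $[v]^{-1}g$. This gives
$s\leq e_ve$.
\end{enumerate}
Therefore
$$s^*=1+s+ss^*s\leq e+e\,e_ub^*e_v\,e\leq e.$$
All powers of $r$ are below $e$. So repeated use of Lemma~\ref{lem-pair} gives
$$r^*\leq(r^2)^*e\leq(r^4)^*e\leq\cdots\leq s^*e\leq e.$$
By (\ref{eq-reduce}), $e^*\leq e$. \eop

\section{A characterization}
\label{sec-main}

By an \emph{obstruction} we mean the algebra $\M_0$, or an algebra $\M_G$ where
$G$ is a finite simple group. The cyclic groups of prime order count as simple,
and isomorphic groups are identified. Our main theorem is the following.

\begin{thm}
\label{thm-main}
A set $E$ of valid identities is complete iff every obstruction violates some
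identity of $E$.
\end{thm}

\pf The condition is necessary by Proposition~\ref{prop-models}. Suppose that it
holds, and let $S\in\C$ satisfy $E$. By Proposition~\ref{prop-Z2}, $S$ closes
$\Z_2$. We show by induction on $|G|$ that $S$ closes every finite group $G$.

The trivial group is clear. If $G$ is nontrivial and not simple, we use the
first part of Lemma~\ref{lem-closes}. So let $G$ be simple, and let $(e_g)$ be a
$G$-system in $S$. If $A\subseteq G$ is not big, then $A^*$ is a proper
subgroup, and $e_{A^*}$ is closed by induction. Some identity of $E$ fails in
$\M_G$, so Proposition~\ref{prop-transfer} yields the inequality (\ref{eq-key}).
By Proposition~\ref{prop-core}, $e_G$ is closed.

By the second part of Lemma~\ref{lem-closes}, $S$ satisfies all group
identities. By Theorem~\ref{thm-Krob}, $S\in\W$. \eop

\begin{cor}
If a set of valid identities is incomplete, then it has a finite model in $\C$
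that is not in $\W$.
\end{cor}

\section{Permutation automata and Conway's conjecture}
\label{sec-automata}

To apply Theorem~\ref{thm-main} to identities of permutation automata, we
evaluate them in the obstructions. Let $\Q$ be a permutation automaton and let
$B\subseteq X$. We write $\Q_B$ for the automaton with input set $B$ whose
states form the orbit of $q_0$ under $B$. The \emph{group} of a permutation
automaton is the permutation group generated by its letters.

\begin{prop}
\label{prop-automata}
Let $G$ be a finite simple group. The following are equivalent.
\begin{enumerate}
\item $\Gamma(\Q)$ fails in $\M_G$ under some assignment whose nonzero variables
are exactly those in $B$.
\item Some quotient automaton of $\Q_B$ has a group isomorphic to $G$.
\end{enumerate}
Moreover, if some letter moves $q_0$, then $\Gamma(\Q)$ fails in $\M_0$.
\end{prop}

\pf Assume the second condition. Let $q\mapsto\bar q$ be the quotient map, and
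let $g_x\in G$ be the permutation of the quotient induced by $x\in B$. Assign
$\{g_x\}$ to $x\in B$, and $\emptyset$ to the other variables. The left side of
$\Gamma(\Q)$ is $\infty$. The matrix $A_\Q$ has no nonzero entries between the
states of $\Q_B$ and the other states. So by (\ref{eq-block}) we may compute
$t_\Q$ from the block $A$ indexed by the states of $\Q_B$. Put
$F_{pq}=\{g\in G:\bar pg=\bar q\}$. The diagonal entries of $F$ are proper
subgroups, so $F$ is closed by Lemma~\ref{lem-matrix}. Since $A\leq F$, we have
$A^*\leq F$. Thus $t_\Q\neq\infty$.

Conversely, suppose that $\Gamma(\Q)$ fails under an assignment $x\mapsto a_x$
as in the first condition. By (\ref{eq-word}), each variable is below both
sides, so no $a_x$ is $\infty$. The union of the $a_x$ generates $G$, since
otherwise the evaluation takes place in a subalgebra $P(H)\in\W$. So the left
side is $\infty$ and $t_\Q$ is not. The diagonal entry $(A_\Q^*)_{q_0,q_0}$ is a
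star different from $\infty$, hence a proper subgroup $L$ of $G$. By
Lemma~\ref{lem-dichotomy}, $L$ is the union of the sets $a_{x_1}\cdots a_{x_n}$
over all words $x_1\cdots x_n$ fixing $q_0$.

Let $\Pi$ be the group of $\Q_B$, and let $\pi_x\in\Pi$ be the action of $x$. Let
$\Delta\leq\Pi\times G$ be generated by the pairs $(\pi_x,g)$ with $x\in B$ and
$g\in a_x$. Both projections of $\Delta$ are surjective. So
$\{g:(1,g)\in\Delta\}$ is a normal subgroup of $G$. It is contained in $L$, and
hence is trivial. Therefore $\Delta$ is the graph of a surjective homomorphism
$\varphi:\Pi\to G$, which maps the stabilizer of $q_0$ onto $L$. The map
$q_0\pi\mapsto L\varphi(\pi)$ makes the set of right cosets of $L$ a quotient of
$\Q_B$. Since $G$ is simple and $L$ is proper, the group of this quotient is $G$.

For the last claim, let $x$ move $q_0$. Assign $\{c\}$ to $x$, and $\emptyset$ to
the other variables. The left side is $\infty$. The block of $A_\Q$ on the
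$x$-orbit of $q_0$ has zero diagonal. So it is below the matrix with $\{1,c^2\}$
on the diagonal and $\{c,c^2\}$ elsewhere. That matrix is closed by
Lemma~\ref{lem-matrix}, so $t_\Q\neq\infty$. \eop

\begin{thm}
\label{thm-automata}
The identities of a family of permutation automata are complete iff every finite
simple group is isomorphic to the group of a quotient of $\Q_B$, for some member
$\Q$ of the family and some set $B$ of its letters.
\end{thm}

\pf Combine Theorem~\ref{thm-main} and Proposition~\ref{prop-automata}. The
condition for $\Z_2$ already provides a letter that moves an initial state, so
$\M_0$ needs no separate condition. \eop

So with scalar variables, a simple group must occur as a \emph{quotient} of a
group generated by letters. Occurring as a divisor, as in \cite{Esaut}, is not
enough.

\begin{cor}
\label{cor-Conway}
Conway's conjecture is false. For every nonabelian finite simple group $G$, the
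algebra $\M_G$ satisfies the classical axioms and all identities $R(n)$, but not
$\Gamma(G)$.
\end{cor}

\pf Let $\Q$ have states $0,\ldots,n-1$ and initial state $0$. Let $x$ act as
the cycle $(0\ 1\ \cdots\ n-1)$ and $y$ as the transposition $(0\ 1)$. Apply
(\ref{eq-block}) to $A_\Q$ with the state $0$ as the first block. The other
diagonal block is upper triangular, and the first row of its star has the
entries $(xy^*)^i$, for $0\leq i\leq n-2$. It follows that $\Gamma(\Q)$ is
$R(n)$. In the same way, the cyclic identities are the identities of the
one-letter cycles.

For all these automata, the group of each $\Q_B$ is symmetric or cyclic. No such
group has a nonabelian simple quotient. So the identities hold in $\M_G$ by
Proposition~\ref{prop-automata}, while $\Gamma(G)$ fails there by the proof of
Proposition~\ref{prop-models}. \eop

For example, the following identity is valid but cannot be derived in Conway's
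system:
\begin{eqnarray*}
(x+y)^*&=&\Bigl((x+y)^2\bigl(y+(xy^*)^2x\bigr)\Bigr)^*\\
&&\cdot\,\Bigl(1+x+y+(x+y)^2\bigl(1+xy^*+(xy^*)^2\bigr)\Bigr).
\end{eqnarray*}
It is the identity of the automaton in which $x$ acts as $(0\,1\,2\,3\,4)$ and
$y$ as $(0\,1\,2)$. Assign these two permutations, as singletons, to $x$ and $y$
in $\M_{A_5}$. The left side is $\infty$. On the right, $y^*$ has order $3$, and
the argument of the outer star lies in the stabilizer of $0$. So the right side
is not $\infty$.

\section{An irredundant basis}
\label{sec-basis}

Although Conway's system is incomplete, a complete system in two variables
exists. We use the fact that every finite simple group is generated by two
elements \cite{Steinberg,AG}. Its proof relies on the classification of finite
simple groups, see \cite{Burness}.

We define one identity $E_G$ for each finite simple group $G$. For a prime $p$,
we take
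$$E_{\Z_p}:\qquad x^*=(x^p)^*(1+x+\cdots+x^{p-1}).$$
For nonabelian $G$, fix generators $g$ and $h$. Let $\Q(G)$ be the automaton
with state set $G$ and initial state $1$, in which $x$ and $y$ act as right
multiplication by $g$ and $h$. We take
$$E_G:\qquad xy(x+y)^*=xy\,t_{\Q(G)}.$$
The factor $xy$ makes the identity trivial when one of the variables is $0$.

\begin{thm}
\label{thm-basis}
For finite simple groups $G$ and $H$, the identity $E_G$ fails in $\M_H$ iff
$G\cong H$. The identities $E_G$ form a complete set. None of them follows from
the others together with the axioms of $\C$.
\end{thm}

\pf For $G=\Z_p$, the first claim is a case of Proposition~\ref{prop-automata},
which also shows that $E_{\Z_p}$ fails in $\M_0$. Let $G$ be nonabelian. If $E_G$
fails in $\M_H$, then $\Gamma(\Q(G))$ fails there with both variables nonzero.
So $H$ is a quotient of $G$, and $H\cong G$. Conversely, take $x=\{g\}$ and
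$y=\{h\}$ in $\M_G$. As in the proof of Proposition~\ref{prop-automata},
$t_{\Q(G)}\neq\infty$. So exactly one side of $E_G$ is $\infty$.

Completeness now follows from Theorem~\ref{thm-main}. The algebra $\M_G$ shows
that $E_G$ does not follow from the others. \eop

The appeal to the two-generator theorem cannot be avoided, whatever the shape of
the identities.

\begin{thm}
\label{thm-variables}
Let $k\geq1$. There is a complete set of identities, each with at most $k$
variables, iff every finite simple group is generated by $k$ elements.
\end{thm}

\pf If every finite simple group is generated by $k$ elements, apply
Theorem~\ref{thm-automata} to the corresponding automata with $k$ letters.

Conversely, suppose that a finite simple group $G$ is not generated by $k$
elements. We show that every subalgebra $S$ of $\M_G$ with at most $k$
generators lies in $\W$. Then every valid identity with at most $k$ variables
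holds in $\M_G$, so no set of such identities is complete.

Let $H$ be the subgroup of $G$ generated by those $g$ for which $\{g\}$ is one of
the generators of $S$. Then $H\neq G$. A union is a singleton only if one of its
two terms is that singleton. A product is a singleton only if both factors are
singletons. The only singleton that is a star is $\{1\}$. Hence every singleton
in $S$ is contained in $H$.

By Lemma~\ref{lem-closes} and Theorem~\ref{thm-Krob}, it suffices to show that
$S$ closes every finite group $D$. Let $(e_d)$ be a $D$-system in $S$. Its sum is
either $\infty$ or a subgroup of $G$, so it is closed unless it equals $G$.
Suppose that it equals $G$. Then $e_1$ is a proper subgroup of $G$. Every
$g\in G$ lies in some $e_d$. Taking the power with exponent $|G||D|-1$, we see
that $g^{-1}\in e_{d^{-1}}$. Thus $ge_1g^{-1}\subseteq e_1$. So $e_1$ is normal
in $G$, and hence trivial. Now $e_dg^{-1}\subseteq e_1$ gives $e_d=\{g\}$.
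Therefore $S$ contains every singleton, which contradicts $H\neq G$. \eop

Finally, we show that each obstruction is needed, and we describe the varieties
immediately above $\W$. For an obstruction $\M$, let $\W_\M$ be the variety
generated by $\W$ and $\M$.

\begin{thm}
\label{thm-covers}
The varieties $\W_\M$ are pairwise incomparable. Every subvariety of $\C$ that
properly contains $\W$ contains one of them. Hence they are exactly the covers
of $\W$ in the lattice of subvarieties of $\C$.
\end{thm}

\pf The identities of a variety properly containing $\W$ are valid and form an
incomplete set. By Theorem~\ref{thm-main}, some obstruction satisfies them, and
so belongs to the variety. This proves the second claim.

For the first claim we need, for each ordered pair of distinct obstructions, a
valid identity that fails in the first and holds in the second. For two groups
we use Theorem~\ref{thm-basis}. The identity (\ref{eq-pi}) fails in $\M_0$. It
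holds in every $\M_G$, because $A$ and $A^2\cup A^3$ generate the same subgroup.

For the remaining pairs, choose $q\geq2$ prime to $|G|$, and replace each
variable of $E_G$ by its $q$th power. The new identity still fails in $\M_G$,
since every element of $G$ is a $q$th power. Let $S$ consist of $\infty$ and the
sets in $\M_0$ that contain $1$ whenever they contain $c$. This is a subalgebra
of $\M_0$ containing all $q$th powers, so it is enough to show that $S\in\W$.

Let $(e_d)$ be a $D$-system in $S$, where $D$ is a finite group. Suppose that
some $e_d$ is a set containing $c$. It also contains $1$, so
$\{c\}\leq e_d^{|D|}\leq e_1$. As $e_1$ is closed, $e_1=\infty$. In every case,
then, $e_D$ is one of $\{1\}$, $\{1,c^2\}$ and $\infty$, all of which are closed.
So $S\in\W$ by Lemma~\ref{lem-closes} and Theorem~\ref{thm-Krob}. \eop

\begin{remark}
\label{rem-N}
\rm
Bloom and \'Esik \cite{BE} show that the rational power series over
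$\N\cup\{\infty\}$ are free in the variety $\V$ defined by the Conway semiring
identities, the group identities, and
$$1^*1^*=1^*,\qquad 1^*a=a1^*,\qquad 1^*(1^*a)^*=1^*a^*.$$
Every obstruction is a Conway semiring satisfying these last three identities.
So any system that is to replace the group identities in their theorem must fail
in every obstruction. In particular, the identities $R(n)$ cannot replace them.

In this setting the condition is not sufficient. Multiply both sides of each
group identity by $1^*$. The resulting identities hold in $\V$, and every
obstruction violates one of them. Now give $[0,\infty]$ the star
$m^*=\sum_{n\geq0}m^n$. Take the subalgebra of $[0,\infty]\times\M_G$ consisting
of the pairs $(m,a)$ such that $m=0$ iff $a=\emptyset$, and identify all pairs
with $m=\infty$. The quotient is a Conway semiring satisfying the three
identities above. It satisfies the multiplied identities, since $1^*b$ depends
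only on whether $b$ is zero. But $\Gamma(G)$ fails in it at
$x_g=(1/(2|G|),\{g\})$. We do not know whether $\V$ has a basis in a bounded
number of variables.
\end{remark}

\end{document}
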